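\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Remarks{\medskip\noindent{\bf Remarks: }}
\newcommand{\Step}[1]{\smallskip\noindent{\bf Step~#1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\var}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
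\newcommand{\negl}{O(S^{-\infty})}

\begin{document}

\title[Spectral methods for the inhomogeneous Boltzmann equation]
{Convergence of spectral methods for the inhomogeneous Boltzmann
equation, uniformly in the Knudsen number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier spectral methods are used to compute gas flows from the rarefied
to the fluid regime, but their convergence theory has been confined to
spatially homogeneous gases. We treat the full hard sphere equation in a
periodic box, for smooth data of any size, which need not be close to
local equilibrium. With the usual corrections of moments and equilibria,
the classical and fast collocation methods converge to the true solution
with spectral accuracy, uniformly in the Knudsen number $\var\in(0,1]$.
The required resolution does not depend on $\var$, and the initial layer
and the Navier--Stokes terms are captured. Without the corrections, the
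error is still uniformly spectrally small for $\var$ above any fixed
negative power of the number of modes. The proof replaces the inverse
Maxwellian by a polynomial weight which almost symmetrizes the
collisions, and absorbs the defect by the viscous dissipation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies the convergence of Fourier spectral methods for the
space dependent Boltzmann equation, in all regimes between rarefied flow
and gas dynamics.

The state of a dilute gas is a density $f(t,x,v)$ in phase space, which
evolves by free transport and binary collisions. The collision term is
divided by the Knudsen number $\var$, the ratio of the mean free path to
the size of the flow. In applications $\var$ ranges over many orders of
magnitude. A discretization of the collision integral should therefore
remain accurate as $\var\to0$, on a grid which does not depend on $\var$.

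Monte-Carlo methods \cite{Bird} are robust but noisy. Discrete velocity
models satisfy an $H$ theorem, which leads to convergence results
\cite{Mis}, but the classical ones have a low order of accuracy
\cite{PH}. Spectral methods were introduced by Pareschi, Perthame and
Russo \cite{PP,PRu} and made fast by Mouhot and Pareschi \cite{MP}. They
are widely applied to inhomogeneous flows \cite{FR,FMP}, and they supply
the collision term in asymptotic preserving schemes for small $\var$
\cite{FJ,DP}.

Filbet and Mouhot \cite{FM} proved their stability for the homogeneous
equation, and their convergence to the solution of the truncated and
periodized problem. Hu, Qi and Yang \cite{HQY} gave another proof, and
Pareschi and Rey \cite{PRe} extended the analysis to moment preserving
methods. Error estimates with respect to the homogeneous equation on the
whole velocity space are due to Alonso, Gamba and Tharkabhushanam
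\cite{AGT} and to Gui, He and Liu \cite{GHL}, for schemes which include a
velocity cut-off. None of these works includes transport, and we know of
no convergence theorem for these methods in the fluid regime.

Two obstacles arise there. A Gronwall argument amplifies the consistency
error by $e^{CT/\var}$. For the exact equation this growth is ruled out
because the linearized collision operator is symmetric and non-positive
in $L^2(M^{-1}dv)$, where $M$ is the local Maxwellian. A Fourier method
does not respect this weight, which is exponentially large at the edge of
the grid, and it has neither positivity nor an $H$ theorem. The second
obstacle is that, near a non-constant $M$, the hydrodynamic modes are
hardly damped. A small perturbation of the collision operator, once
divided by $\var$, could make them unstable.

In this paper we prove that no such instability occurs. The error of the
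corrected spectral method is smaller than any power of the number of
modes, uniformly in $\var\in(0,1]$ (Theorem~\ref{th:spec}). This holds for
every smooth, rapidly decaying datum with positive density, on a time
interval independent of $\var$. For small $\var$ it holds on any compact
interval where the Euler solution is smooth. Aliasing and the angular
quadrature of the fast algorithm are included. The result follows from a
general criterion for velocity discretizations (Theorem~\ref{th:gen}),
which is proved as follows:
\begin{itemize}
\item we replace $e^{|v|^2/2}$ by the weight $(1+|v|^2/2k)^k$, for which
  the linearized operator is dissipative up to a defect that vanishes as
  $k\to\infty$; this property passes to the discretization;
\item we measure a perturbation with one quadratic form and its gradient,
  multiplied by $\var$, with another; both defects are then absorbed by
  viscosity and heat conduction;
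\item for a scheme which is not conservative, we construct modified
  collision invariants of its linearization;
\item we use the Maxwellian of the numerical solution as an unknown, so
  that the nonlinear terms cost no power of $\var$;
\item we cross the initial layer by means of the homogeneous theory.
\end{itemize}

Several ingredients are classical. The viscous dissipation is extracted
with Kawashima's thirteen moments \cite{Kaw}. The decomposition around the
local Maxwellian is that of Liu, Yang and Yu \cite{LYY}. The use of high
order consistency to control nonlinear terms goes back to Strang
\cite{Str}. Polynomial weights were previously reached by splitting the
solution or the semigroup \cite{Caf,GMM,BMM}; we work with a single energy
instead. Polynomial approximations of the exponential are used for another
purpose in moment closures \cite{AvB}. At fixed $\var$ we also obtain
convergence uniformly in time, by the trapping argument of \cite{FM}, for
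solutions which remain smooth.

The scope is as follows. We treat hard spheres in a periodic box, and only
the velocity is discretized. As in \cite{AGT,GHL} there is a velocity
cut-off: grid values outside the ball prescribed by the dealiasing
condition are discarded. The numerical solution need not be non-negative,
and our thresholds are not optimized.

Section~\ref{sec2} collects the properties of the equation that we need.
Section~\ref{sec3} describes the schemes and states the general result,
which is proved on bounded time intervals in Section~\ref{sec4}.
Section~\ref{sec5} verifies its assumption on the exact solutions and
treats large times. Section~\ref{sec6} applies it to spectral methods.

\section{The Boltzmann equation}\label{sec2}

For $x\in\TT^3=(\R/\Z)^3$, $v\in\R^3$ and $0<\var\le1$ we consider
\begin{equation}\label{BE}
\var\,Df=Q(f,f),\qquad D=\pa_t+v\cdot\nabla_x .
\end{equation}
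Here $Q(f,g)=Q^+(f,g)-\frac12(\nu_f\,g+\nu_g\,f)$, with
$\nu_f=2\pi\,|\cdot|*f$ and
\begin{align}
Q^+(f,g)(v)&=\frac12\int_{\R^3}\int_{\Sp^2}|v-v_*|\,f(v')\,g(v'_*)\,
d\sigma\,dv_*\notag\\
&=\int_{\Sp^2}\int_\R\int_{\omega^\perp}|r|\,f(v+r\omega)\,g(v+w)\,
dw\,dr\,d\omega ,\label{carl}
\end{align}
where $v',v'_*=\frac12(v+v_*\pm|v-v_*|\sigma)$. The operators $Q^+$ and
$Q$ are symmetric and obey the Leibniz rule in $v$. The moments of
$Q(f,g)$ against $\phi=(1,v,|v|^2)$ vanish. We write Maxwellians as
\[
M_a=e^{a\cdot\phi}=\frac{\rho}{(2\pi\theta)^{3/2}}\,e^{-|\xi|^2/2},
\qquad \xi=\frac{v-u}{\sqrt\theta},\qquad a\in\R^4\times(-\infty,0).
\]
They satisfy $Q(M_a,M_a)=0$. The one with the same moments as $f$ is
denoted by $M[f]$.

Let $\br v=(1+|v|^2)^{1/2}$, let $|g|_j=\|\br v^jg\|_{L^2_v}$ be the norm
of $L^2_j$, and let $\|g\|_{s,j}$ be that of $H^s(\TT^3;L^2_j)$. We write
$\cS$ for the Schwartz space on $\R^3$ or on $\TT^3\times\R^3$, and
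``$G=O(\gamma)$ in $\cS$'' when $G/\gamma$ stays in a bounded subset of
$\cS$. A family $(f^\var)$ of non-negative solutions of \eqref{BE},
indexed by a subset of $(0,1]$, is called \emph{regular} on a time
interval if the $f^\var(t)$ stay in a bounded subset of $\cS$ and their
densities have a common positive lower bound.

We use the following known results. In (F4) and (F5), convergence in $\cS$
follows from convergence in $L^1$ by interpolation.
\begin{itemize}
\item[(F1)] (Young's inequality, \cite{ACG}, \cite[Section 2]{MV}.) Let
  $\vartheta$ be the angle between $v-v_*$ and $\sigma$. For $b\ge0$,
  \[
  \int b(\vartheta)\,|f(v)g(v_*)\psi(v')|\,d\sigma\,dv_*\,dv\le
  C\,\|f\|_{L^2}\|g\|_{L^1}\|\psi\|_{L^2}
  \int_{\Sp^2}\frac{b(\vartheta)\,d\sigma}{\cos^{3/2}(\vartheta/2)} .
  \]
\item[(F2)] (Smoothing, \cite{BD}, \cite[Section 3]{MV}.) For each $j$
  there is $j'$ such that $|\nabla_vQ^+(f,g)|_j\le C|f|_{j'}|g|_{j'}$.
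\item[(F3)] (Spectral gap, \cite{CIP,Mo1}.) For a Maxwellian $M$, the
  operator $2Q(M,\cdot)$ is self-adjoint in $L^2(M^{-1})$, its kernel is
  spanned by $M\phi$, and
  $\int2Q(M,g)\,g\,M^{-1}\le-\lambda\int g^2\br vM^{-1}$ for some
  $\lambda>0$ and all $g$ with $\int g\phi=0$.
\item[(F4)] (Homogeneous equation, \cite[Sections 4 and 6]{MV},
  \cite{Mo2}.) For non-negative data in a bounded subset of $\cS(\R^3)$,
  with mass bounded below, the solutions of $\pa_\tau F=Q(F,F)$ stay in a
  bounded subset of $\cS$, and $F-M[F]\to0$ in $\cS$ as $\tau\to\infty$,
  uniformly in the data.
\item[(F5)] (Exponential $H$ theorem, \cite{DV}, \cite[Section 5]{GMM}.)
  For fixed $\var$, a solution which is regular on $[0,\infty)$ converges
  exponentially fast in $\cS$ to $M_\infty=M[\int f(0)\,dx]$.
\end{itemize}

We also need coercivity around functions which may change sign. Define the
convex set
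\[
\cA_c=\Big\{F\ :\ \nu_F\ge c\br v,\quad |F|_3\le1/c,\quad
\|F\|_{L^1}\le2\int F\Big\}.
\]
A bounded subset of $\cS$ made of non-negative functions with mass bounded
below lies in some $\cA_c$, at a positive $L^2_3$ distance from its
complement. Estimates like the following ones can be found in
\cite{Cao,GHL}.

\begin{lemma}\label{lem:gard}
For $j\ge2$,
\begin{equation}\label{bil}
|Q(f,g)|_j\le C_j\big(|f|_{j+1}|g|_3+|f|_3|g|_{j+1}\big).
\end{equation}
There is an absolute constant $k_0\ge8$ such that, for $j\ge k_0$ and
$F\in\cA_c$,
\begin{align}
\int2Q(F,g)\,g\,\br v^{2j}&\le-c'|g|_{j+1/2}^2
+C\big(1+|F|_{j+1/2}^2\big)|g|_3^2,\label{gard}\\
\int Q(F,F)\,F\,\br v^{2j}&\le-c'|F|_{j+1/2}^2+C,\label{mom}
\end{align}
where $c',C>0$ depend on $c$ and $j$.
\end{lemma}

\begin{proof}
By duality, we estimate the integral of
$\br{v'}^j|v-v_*|\,|f(v)g(v_*)\psi(v')|$. If $\br{v_*}\le\br v/j$, the
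identity $|v'-v_*|=\cos(\vartheta/2)|v-v_*|$ gives
\[
\br{v'}^j|v-v_*|\le2\big(\cos(\vartheta/2)+2/j\big)^j\br v^{j+1}.
\]
The angular factor is at most $e^2$ and tends to zero almost everywhere as
$j\to\infty$. The region $\br v\le\br{v_*}/j$ is symmetric. Elsewhere
$\br{v'}^j|v-v_*|\le C_j\br v^j\br{v_*}$. By (F1),
\[
|Q^+(f,g)|_j\le\eta_j\big(|f|_{j+1}\|g\|_{L^1}+\|f\|_{L^1}|g|_{j+1}\big)
+C_j|f|_j|g|_3,\qquad \eta_j\to0 .
\]
As $|\nu_g|\le C\br v|g|_3$, this proves \eqref{bil}. For $F\in\cA_c$, put
$\rho=\int F\ge c/2\pi$. Then $\nu_F\ge2\pi\rho\br v-C$. When
$\eta_{j-1/2}\le1$, the leading part of the gain term in \eqref{gard} is
at most $4\rho|g|_{j+1/2}^2$, and it is dominated by the loss term. The
other terms are absorbed by interpolation between $|g|_3$ and
$|g|_{j+1/2}$. The same argument gives \eqref{mom}.
\end{proof}

\section{Formulation of a general convergence result}\label{sec3}

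\subsection{General framework}
Let $S$ be large and $h\le1/S$. The velocities are restricted to
$V=h\Z^3\cap\{|v|\le S\}$, with the measure $\mu=h^3\sum_{v\in V}\delta_v$.
Norms of grid functions, and their moments $m(g)=\int g\,\phi\,d\mu$, refer
to $\mu$. Smooth functions are identified with their restrictions to $V$.
We denote by $Jg$ the extension of $g$ which is constant on the cubes of
side $h$ centered on $V$ and zero elsewhere. Its adjoint $J^*$ takes
averages over these cubes.

A quantity is \emph{negligible}, or $\negl$, if it is $O(S^{-q})$ for every
$q$. By Poisson's formula, $\int F\,d\mu-\int F\,dv$ is negligible on
bounded subsets of $\cS$.

The map $a\mapsto m(M_a)$ is the gradient of a strictly convex function,
with Hessian $A_a=\int M_a\,\phi\otimes\phi\,d\mu$. It is therefore
injective, and we set $M_S[f]=M_a$ when $m(M_a)=m(f)$. This is the
discrete Maxwellian of \cite{Mie}. As $S\to\infty$ the map converges, with
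all derivatives, to its continuous analogue. Hence, for $\cK$ compact and
$S$ large, its inverse is defined and uniformly smooth on a fixed
neighborhood of the image of $\cK$. We also use the projections
\[
P_ag=M_a\,\phi\cdot A_a^{-1}m(g),\qquad P_a^\perp=\mathrm{Id}-P_a .
\]
The range of $P_a^\perp$ is $\{m=0\}$, which does not depend on $a$.

\subsection{The classical and fast spectral methods}\label{sec:schemes}
We take the usual parameters \cite{PRu}
\[
R=2S,\qquad L=\frac{3+\sqrt2}2\,S,\qquad h=\frac{2L}{2N+1}.
\]
A function $g$ on $V$ is extended by zero to $h\Z^3\cap[-L,L]^3$, and $Ig$
is its $2L$-periodic trigonometric interpolant, of degree at most $N$ in
each variable. In \eqref{carl} we restrict $(r,w)$ to
\[
\mathcal C_R=\{r^2+|w|^2\le R^2\}\ \ \text{(classical)},\qquad
\mathcal C_R=\{|r|\le R,\ |w|\le R\}\ \ \text{(fast)}.
\]
We replace $d\omega$ by a non-negative measure $\varpi$ such that
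\begin{equation}\label{quad}
\Big|\int\psi\,d\varpi-\int\psi\,d\omega\Big|\le
C_j\,n^{-j}\|\psi\|_{C^j(\Sp^2)}\qquad\text{for all }j\ge0 .
\end{equation}
The classical method keeps $\varpi=d\omega$. The fast method uses a
quadrature. By Jackson's theorem, any positive rule which is exact up to
degree $n$ satisfies \eqref{quad}, for instance the product Gauss rule
with $O(n^2)$ nodes. For periodic functions let
\begin{align*}
Q^{R,+}(f,g)(v)&=\int\!\!\int_{\mathcal C_R}|r|\,f(v+r\omega)\,g(v+w)\,
dw\,dr\,d\varpi(\omega),\\
\nu^R_g(v)&=\int\!\!\int_{\mathcal C_R}|r|\,g(v+r\omega+w)\,
dw\,dr\,d\varpi(\omega).
\end{align*}
The spectral operator is the symmetric bilinear map $Q_N$ defined by
\[
Q_N(f,f)=\big[Q^{R,+}(If,If)-\nu^R_{If}\,If\big]\big|_V .
\]
For the fast method these values are computed in $O(n^2N^3\log N)$
operations \cite{MP}. We study the \emph{plain method}
\begin{equation}\label{plainN}
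\var\,Df=Q_N(f,f)
\end{equation}
and the \emph{corrected method}
\begin{equation}\label{corrN}
\var\,Df=\Pi\big[Q_N(f,f)-Q_N(M_S[f],M_S[f])\big],
\end{equation}
where $\Pi$ is the orthogonal projection of $L^2(\mu)$ onto $\{m=0\}$. This
projection is the conservative correction of \cite{GT}, see also
\cite{PRe}. The subtraction is the equilibrium preserving device of
\cite{FPR}.

\subsection{An abstract formulation}
Fix an integer $k$, and let the subscripts $\pm$ stand for the weights
$k\pm1/2$. We consider a family of grids with $S\to\infty$, and on each of
them a symmetric bilinear operator $\cB$. We assume that, for all grid
functions $f,g$, and uniformly for $F,G$ in bounded subsets of
$\cS(\R^3)$,
\begin{align}
|\cB(f,g)|_0&\le S^C\,|f|_0\,|g|_0,\tag{H1}\\
|\cB(F,G)-Q(F,G)|_0&=\negl,\tag{H2}\\
|\cB(F,g)-J^*Q(F,Jg)|_-&\le o(1)\,|g|_+ .\tag{H3}
\end{align}
No rate is required in (H3), where $g$ is rough. The \emph{plain scheme}
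is
\begin{equation}\label{plain}
\var\,Df=\cB(f,f).
\end{equation}
We say that $\cB$ is conservative if $m\circ\cB=0$. In that case the
\emph{corrected scheme} is
\begin{equation}\label{corr}
\var\,Df=\cQ(f):=\cB(f,f)-\cB(M_S[f],M_S[f]).
\end{equation}
Both are semilinear hyperbolic systems. Their smooth solutions are unique.
They continue as long as they are bounded and, for \eqref{corr}, their
moments stay in a compact subset of the domain of $M_S$.

\begin{theorem}\label{th:gen}
There is an absolute constant $k$ with the following property. Assume
{\rm(H1)--(H3)}. Let $(f^\var)$ be a regular family on $[0,T]$, and let
$f_S^\var$ be the numerical solution with initial datum $f^\var(0)|_V$.
\begin{itemize}
\item[$(i)$] There is $S_0$, independent of $\var$, such that for
  $S\ge S_0$ the solution of the corrected scheme exists on $[0,T]$, and
  \[
  \sup_{\var,t,x}|f_S^\var-f^\var|_0=\negl .
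  \]
\item[$(ii)$] For some $c>0$ this solution satisfies, uniformly in
  $\var,t,x$,
  \[
  \big|(f_S^\var-M_S[f_S^\var])-(f^\var-M[f^\var])\big|_0
  \le\big(\var+e^{-ct/\var}\big)\,\negl .
  \]
\item[$(iii)$] For every fixed $q$, statement $(i)$ holds for the plain
  scheme in the range $\var\ge S^{-q}$.
\item[$(iv)$] Fix $\var$ and assume that $f^\var$ is regular on
  $[0,\infty)$. Then $(i)$ holds on $[0,\infty)$. Moreover the solution of
  the corrected scheme converges to $M_S[\int f_S^\var(0)\,dx]$ at an
  exponential rate independent of $S$.
\end{itemize}
\end{theorem}

After the initial layer, the viscous stress and the heat flux have size
$\var$. By $(ii)$, their error is uniformly negligible even after division
by $\var$.

\section{Proof of uniform stability on a bounded time interval}
\label{sec4}

\subsection{Preliminary results}
In this section $(\mu,\cB)$ is either a discretization as above, with $S$
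large, or the pair $(dv,Q)$, for which $\cQ(f)=Q(f,f)$. The second case
serves in Section~\ref{sec5}. Constants never depend on $S$ or $\var$. By
(H1) or \eqref{bil},
\begin{equation}\label{Gam}
|\cB(f,g)|_-\le\Gamma\big(|f|_+|g|_k+|f|_k|g|_+\big),
\end{equation}
where $\Gamma\ge1$ is a power of $S$ in the first case and a constant in
the second. For $F$ in a bounded subset of $\cS$, (H3) and \eqref{bil} give
\begin{equation}\label{lin}
|\cB(F,g)|_-\le C|g|_+,\qquad |m(\cB(F,g))|\le o(1)|g|_+ .
\end{equation}
For the second bound, note that $m(J^*Q)=\int Q\,(J\phi-\phi)\,dv$ and that
$J\phi\to\phi$ in $L^2_{1/2-k}$. If $W$ is comparable to $\br v^{2k}$ and
$|\nabla W|\le CW$, then also
\begin{equation}\label{transfer}
\int\cB(F,g)\,g\,W\,d\mu=\int Q(F,Jg)\,Jg\,W\,dv+o(1)|g|_+^2 .
\end{equation}
We shall have $k\ge k_0$, so \eqref{gard} holds for $\cB$ with $j=k$.

Let $H^s_\var$ be $H^{s+1}(\TT^3)$ with the norm
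$\tn g_s^2=\|g\|_{H^s}^2+\|\var\nabla_xg\|_{H^s}^2$, and let $\tn g_{s,j}$
be its $L^2_j$-valued version. We often use the following \emph{product
rule}: for integers $s_1,s_2\ge0$ with $s_1+s_2\ge2$, multiplication maps
$H^{s_1}\times H^{s_2}$ to $L^2$, and $H^{s_1}_\var\times H^{s_2}_\var$ to
$H^0_\var$ uniformly in $\var$. In particular, for $s\ge2$, $H^s_\var$ is an
algebra on which smooth functions act, uniformly in $\var$.

Our first estimate covers a bounded number of collision times.

\begin{lemma}\label{lem:kin}
Let $s\ge3$, and let $F(t)\ge0$ stay in a bounded subset of $\cS$, with
density bounded below. Let $e$ be a smooth solution of
\[
\var\,De=2\cB(F,e)+\cB(e,e)+\Psi,\qquad e(0)=0,\qquad
\|\Psi\|_{s,-}\le\varrho .
\]
Then $\|e(t)\|_{s,k}\le C\varrho\exp(Ct/\var)$, as long as this bound is
less than $1/(C\Gamma)$.
\end{lemma}

\begin{proof}
Apply $\pa_x^\alpha$, $|\alpha|\le s$, and use \eqref{gard}. The commutator
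with $\cB(F,\cdot)$ vanishes for $\alpha=0$. Otherwise, by \eqref{lin}, it
is bounded by $C\|e\|_{s-1,+}\le\delta\|e\|_{s,+}+C_\delta\|e\|_{0,+}$, for
any $\delta>0$. Hence, for $K$ large, $X=\|e\|_{s,k}^2+K\|e\|_{0,k}^2$
satisfies
\[
\var X'+c\|e\|_{s,+}^2\le CX+C\Gamma X^{1/2}\|e\|_{s,+}^2+C\varrho^2 .
\]
Gronwall's lemma and a continuity argument conclude the proof.
\end{proof}

\subsection{A polynomial substitute for the Maxwellian weight}
Let $a$ vary in a compact set $\cK$, and let $\rho,u,\theta,\xi$ be as in
Section~\ref{sec2}. Define
\[
W_a=\frac{(2\pi\theta)^{3/2}}{\rho}\Big(1+\frac{|\xi|^2}{2k}\Big)^k,
\qquad \bar\nu=\rho\sqrt\theta,\qquad \cL_ag=2\cB(M_a,P_a^\perp g).
\]
Let $(g,g')_a=\int gg'W_a\,d\mu$, with norm $|g|_a$, and let
$|g|_{a,\pm}=|\br\xi^{\pm1/2}g|_a$. For fixed $k$ and $\cK$, these norms are
equivalent to $|g|_k$ and $|g|_\pm$, and $|\pa_aW_a|\le CW_a$. The symbols
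$\lambda,c_0,C_0$ denote absolute constants. In particular they do not
depend on $k$.

\begin{lemma}\label{lem:weight}
Let $\eta>0$. If $k$ is large, depending only on $\eta$, and then $S$ is
large, we have for all $a\in\cK$
\begin{gather}
(\cL_ag,g)_a\le\bar\nu\big(-\lambda|P_a^\perp g|_{a,+}^2
+\eta|g|_{a,+}^2\big),\label{coer}\\
|\cL_ag|_{a,-}\le C_0\,\bar\nu\,|g|_{a,+},\qquad
|P_ag|_{a,+}\le C_0|g|_{a,-},\label{bounds}\\
\big|(P_ag,g')_a-A_a^{-1}m(g)\cdot m(g')\big|
\le\eta\,|g|_{a,-}|g'|_{a,-}.\label{orth}
\end{gather}
\end{lemma}

\begin{proof}
For fixed $k$, the extension $J$ preserves the norms, the moments and the
projections up to relative errors $o(1)$. Moreover $\cB(M_a,M_a\phi)$ is
negligible by (H2). By (H3) and \eqref{transfer}, it is thus enough to
treat $(dv,Q)$. By translation and scaling we may assume $\rho=\theta=1$
and $u=0$. Denote the weight by $W_k$. It increases to $W_\infty=M^{-1}$.

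Write $Pg=M\,b\cdot\phi$. The expression in \eqref{orth} equals
$\int b\cdot\phi\,(MW_k-1)\,g'\,dv$. As $W_8\le W_k\le M^{-1}$, the
Cauchy--Schwarz inequality and dominated convergence give \eqref{orth} and
the bound on $P$. They also show that $W_k^{1/2}PW_k^{-1/2}$ converges in
operator norm on $L^2(\br v\,dv)$. Put
\[
\mathsf K_k=\br v^{-1/2}\,W_k^{1/2}\,(\cL+\nu_M)\,W_k^{-1/2}\,\br v^{-1/2},
\qquad 8\le k\le\infty .
\]
By (F3), it remains to show that the $\mathsf K_k$ are uniformly bounded on
$L^2$, and that $\mathsf K_k\to\mathsf K_\infty$ in norm.

The part coming from $-\nu_gM$ converges in Hilbert--Schmidt norm, by
dominated convergence. For the gain part, write two points as
$v=r\omega+w$ and $v'=r'\omega+w$, with $w\perp\omega$. By \eqref{carl}, the
kernel of $2Q^+(\cdot,M)$ is a constant times $e^{-r^2/2}/|v-v'|$. Let
$\ell(w)^2=2+|w|^2/k$. We have
\[
W_k(v)\le e^{r^2/2}\,W_k(w),\qquad
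\frac{W_k(v')}{W_k(w)}=\Big(1+\frac{r'^2}{k\,\ell(w)^2}\Big)^k
\ge\Big(1+\frac{r'^2}{4\,\ell(w)^2}\Big)^4 .
\]
The kernel of the gain part of $\mathsf K_k$ therefore satisfies
\[
0\le\mathsf k_k(v,v')\le
\frac{C_0\,e^{-r^2/4}}{|r-r'|\,\br v^{1/2}\br{v'}^{1/2}}
\Big(1+\frac{r'^2}{\ell(w)^2}\Big)^{-2}.
\]
We integrate in polar coordinates, first around $v$ and then around $v'$.
Using $|w|\le\min(|v|,|v'|)$ and $\br v\le\br r\br w$, we obtain
\begin{align*}
\int\mathsf k_k\,dv'&\le C_0\frac{\ell(v)^2}{\br v}\int_{\Sp^2}
\br{v\cdot\omega}^{3/2}e^{-(v\cdot\omega)^2/4}\,d\omega
\le C_0\frac{\ell(v)^2}{\br v^2},\\
\int\mathsf k_k\,dv&\le C_0\frac{\ell(v')}{\br{v'}^{1/2}}\int_{\Sp^2}
\br{v'\times\omega}^{-1/2}\,d\omega\le C_0\frac{\ell(v')}{\br{v'}} .
\end{align*}
Now $\ell(v)/\br v\le\sqrt2/\br v+k^{-1/2}$. By Schur's test the operators
are uniformly bounded, and the part where $\max(|v|,|v'|)>R_0$ has norm at
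most $C_0(R_0^{-1}+k^{-1/2})^{1/2}$. On the remaining bounded set,
$\mathsf k_k/\mathsf k_\infty\to1$ uniformly. Letting $k\to\infty$ and then
$R_0\to\infty$ proves the convergence.
\end{proof}

We take $\eta\le\lambda/4$. By \eqref{coer} and \eqref{lin}, for $S$ large,
\begin{equation}\label{micro}
(P_a^\perp\cL_ay,y)_a\le-\tfrac12\lambda\bar\nu\,|y|_{a,+}^2
\qquad\text{if }m(y)=0 .
\end{equation}
If $\cB$ is not conservative, then $m\circ\cL_a$ is small but need not be
negligible, so it cannot be divided by $\var$. We modify the moments
instead.

\begin{lemma}\label{lem:T}
There are linear maps $\cT_a$ with values in $\R^5$, equal to zero if $\cB$
is conservative, such that
\[
(m-\cT_a)\,\cL_a=0,\quad \cT_aP_a=0,\quad |\cT_ag|\le o(1)|g|_-,\quad
|\pa_a\cT_a\,g|\le C|g|_- ,
\]
and $\delta_S:=\sup_{a\in\cK}\max_{i,l}|\cT_a(v_iM_a\phi_l)|$ is negligible.
\end{lemma}

\begin{proof}
Only a grid has to be considered. By \eqref{micro}, $P_a^\perp\cL_a$ is
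invertible on the finite dimensional space $\{m=0\}$, and its inverse is
uniformly bounded from $|\cdot|_-$ to $|\cdot|_+$. Set
\[
\cT_a=m\,\cL_a\,(P_a^\perp\cL_a)^{-1}P_a^\perp .
\]
The two identities are immediate, and the two bounds follow from
\eqref{lin}.

By (F3), there are $b\in\R^5$ and $\chi\in L^2(M_a^{-1}dv)$ with
$2Q(M_a,\chi)=v_iM_a\phi_l-M_a\,b\cdot\phi$. Isolate the term
$\nu_{M_a}\chi$ in this equation and apply (F2) repeatedly. This shows that
$\chi\in\cS$. By scaling, $\chi$ can be chosen in a bounded subset of $\cS$
for $a\in\cK$. By (H2), $\cL_a\chi=v_iM_a\phi_l-M_a\,b\cdot\phi+\negl$, and
the moments of this function are negligible. Applying $\cT_a$ gives
$\cT_a(v_iM_a\phi_l)=m(\cL_a\chi)+\negl=\negl$.
\end{proof}

\subsection{The linearized equation}
The next estimate is the core of the proof. It determines the constant $k$
of Theorem~\ref{th:gen}.

\begin{proposition}\label{prop:lin}
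There is an absolute constant $k\ge k_0$ such that the following holds for
$S$ large. Let $a(t,x)\in\cK$ be smooth, with
$|\pa_{t,x}a|\le\Lambda\le1/\var$. There is a quadratic functional $\cE$,
uniformly equivalent to $\tn\cdot_{0,k}^2$, such that smooth solutions of
\[
\var\,Dz=\cL_az+\Phi+\var\Psi,\qquad (m-\cT_a)\Phi=0,
\]
satisfy
\begin{equation}\label{energy}
\frac d{dt}\cE(z)+\frac c\var\,\cD(z)\le
C\Big(\Lambda+\frac{\delta_S}\var\Big)\tn z_{0,+}^2
+\frac C\var\tn\Phi_{0,-}^2+C\,\tn\Psi_{0,-}\tn z_{0,+},
\end{equation}
where $\cD(z)=\|P_a^\perp z\|_{0,+}^2+\|\var\nabla_xz\|_{0,+}^2$. The
constants depend on $\cK$, but not on $\Lambda$.
\end{proposition}

We shall combine this with the bound
$\tn z_{0,+}^2\le C(\cE(z)+\cD(z))$.

\begin{proof}
We drop the index $a$ from operators and sum over repeated indices. Put
$y=P^\perp z$, $z_i=(\var/\rho)\,\pa_{x_i}z$, and
\[
H(g,g')=A^{-1}(m-\cT)g\cdot(m-\cT)g'+(P^\perp g,P^\perp g')_a
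=:(g,g')_a+Z(g,g').
\]
By \eqref{orth} and Lemma~\ref{lem:T},
$|Z(g,g')|\le C_0\eta\,|g|_{a,-}|g'|_{a,-}$. Let
$\mathsf r,\mathsf u_i,\mathsf t,\mathsf p_{il},\mathsf q_i$ be the linear
forms $g\mapsto\rho^{-1/2}\int g\,\psi\,d\mu$, where $\psi$ is respectively
\[
1,\qquad\xi_i,\qquad\tfrac13(|\xi|^2-3),\qquad
\xi_i\xi_l-\tfrac13|\xi|^2\delta_{il},\qquad\tfrac15\xi_i(|\xi|^2-5).
\]
They are bounded by $C_0|g|_{a,-}$. Following \cite{Kaw}, set
\[
B_i(g,g')=\mathsf q_i(g)\,\mathsf t(g')+\mathsf p_{il}(g)\,\mathsf u_l(g')
+\tfrac13\mathsf u_i(g)\,\mathsf r(g').
\]
For small $\kappa$ and $\eta$, the functional
\[
\cE(z)=\int_{\TT^3}\big[H(z,z)+(z_i,z_i)_a+\kappa\,B_i(z,z_i)\big]\,dx
\]
is equivalent to $\tn z_{0,k}^2$.

Assume first that $\Phi=\Psi=0$. With $D_u=\pa_t+u\cdot\nabla_x$, the
equation reads
\begin{equation}\label{Du}
\var\,D_uz=-\bar\nu\,\xi_jz_j+\cL y .
\end{equation}
We write $\approx$ and $\lessapprox$ for relations which hold up to the
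first term on the right of \eqref{energy}. This term accounts for all
derivatives of $a$. In particular, if $\mathfrak b_a$ is a bounded bilinear
form which is smooth in $a$, integration by parts gives
\begin{equation}\label{ibp}
\frac1\var\int\big[\mathfrak b_a(z_j,z)+\mathfrak b_a(z,z_j)\big]dx\approx0,
\qquad
\frac1\var\int\big[\mathfrak b_a(z_i,z_j)-\mathfrak b_a(z_j,z_i)\big]dx
\approx0 .
\end{equation}
We abbreviate $n_0=|y|_{a,+}^2$, $n_1=\sum_i|P^\perp z_i|_{a,+}^2$ and
$n_2=\sum_i|z_i|_{a,+}^2$.

\Step1 We have $Dz_i=\var^{-1}\cL z_i+\rho^{-1}(\pa_{x_i}\cL)z
-(D\log\rho)\,z_i$ and $|DW_a|\le C\Lambda\br vW_a$. By \eqref{coer},
\[
\frac d{dt}\int(z_i,z_i)_a\,dx\lessapprox
\int\frac{\bar\nu}\var\,(-2\lambda n_1+2\eta\,n_2)\,dx .
\]

\Step2 Since $(m-\cT)\cL=0$, we have $H(\cL y,z)=(P^\perp\cL y,y)_a$. In the
transport term $H(\xi_jz_j,z)$, the part $(\xi_jz_j,z)_a$ is removed by
\eqref{ibp}. The rest is
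\[
Z(\xi_jz_j,y)+Z(\xi_jP^\perp z_j,Pz)+Z(\xi_jPz_j,Pz).
\]
By \eqref{ibp} the second term can be replaced by $-Z(\xi_jy,Pz_j)$. The
first two terms are then at most $C_0\eta\sqrt{n_0n_2}$. For the third,
\[
Z(\xi_jPg,Pg')=\int\xi_j\,Pg\,Pg'\,(M_a^{-1}-W_a)\,d\mu
-A^{-1}\cT(\xi_jPg)\cdot m(g')
\]
is symmetric up to $O(\delta_S)$, so it is also removed by \eqref{ibp}. With
\eqref{micro} we get
\[
\frac d{dt}\int H(z,z)\,dx\lessapprox
\int\frac{\bar\nu}\var\,\big(-\lambda n_0+C_0\eta\,(n_0+n_2)\big)\,dx .
\]

\Step3 An integration by parts gives
\[
\frac d{dt}\int B_i(z,z_i)\,dx\approx
\int\big[B_i(D_uz,z_i)-B_i(z_i,D_uz)\big]\,dx ,
\]
and we insert \eqref{Du}. By \eqref{bounds}, the terms containing $\cL y$
are at most $C_0(\bar\nu/\var)\sqrt{n_0n_2}$. Gaussian integration gives the
following identities, up to errors $C_0(|P^\perp g|_{a,+}+\eta|g|_{a,+})$:
\begin{gather*}
\mathsf p_{il}(g)=\mathsf q_i(g)=0,\qquad \mathsf r(\xi_jg)=\mathsf u_j(g),
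\qquad \mathsf u_i(\xi_jg)=\delta_{ij}(\mathsf r+\mathsf t)(g),\\
\mathsf q_i(\xi_jg)=\delta_{ij}\mathsf t(g),\qquad
\mathsf p_{il}(\xi_jg)=\big(\delta_{ij}\mathsf u_l+\delta_{lj}\mathsf u_i
-\tfrac23\delta_{il}\mathsf u_j\big)(g).
\end{gather*}
Hence, up to $C_0(\sqrt{n_1n_2}+\eta n_2)$, the quantity
$B_i(\xi_jz_j,z_i)-B_i(z_i,\xi_jz_j)$ equals
\[
\sum_i\big(\mathsf t^2+|\mathsf u|^2+\tfrac13\mathsf r^2
+\tfrac13\mathsf r\,\mathsf t\big)(z_i)
+\big[\mathsf u_i(z_l)\mathsf u_l(z_i)-\mathsf u_i(z_i)\mathsf u_l(z_l)\big].
\]
The bracket is removed by \eqref{ibp}, and the sum is at least
$c_0\sum_i|Pz_i|_{a,+}^2$. For $\eta$ small we obtain
\[
\frac d{dt}\int B_i(z,z_i)\,dx\lessapprox
\int\frac{\bar\nu}\var\,\big(-c_0n_2+C_0(n_0+n_1)\big)\,dx .
\]

\Step4 We choose $\kappa$ small, then $\eta$ small compared with $\kappa$,
and then $k$ by Lemma~\ref{lem:weight}. These choices involve only absolute
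constants. The sum of the three estimates is \eqref{energy} without
sources.

The source $\Psi$ contributes at most $C\tn\Psi_{0,-}\tn z_{0,+}$. For
$\Phi$, we use $H(\Phi,z)=(P^\perp\Phi,y)_a$, and we integrate
$B_i(z,\Phi_i)$ by parts, where $\Phi_i=(\var/\rho)\pa_{x_i}\Phi$. The
contribution of $\Phi$ is then at most
$C\var^{-1}\tn\Phi_{0,-}\big(\cD(z)^{1/2}+\var\Lambda\|z\|_{0,k}\big)$.
Young's inequality completes the proof.
\end{proof}

\subsection{The nonlinear equation}
For fixed $S$ the error may be much larger than $\var$. The next estimate
allows for this.

\begin{proposition}\label{prop:nl}
Let $\cB$ be conservative and $s\ge3$. On $[t_0,T]$, let
$\bar f=M_{\bar a}+\bar g$ satisfy
\[
\var\,D\bar f=\cQ(\bar f)+\bar\Phi+\var\bar\Psi,\qquad
m(\bar g)=m(\bar\Phi)=0 .
\]
Assume that $\bar a$ stays in a compact set, that $\bar a$ and
$\pa_t\bar a$ are bounded in every $C^j(\TT^3)$, and that
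$\bar g=O(\gamma(t))$ in $\cS$ with $\int\gamma^2dt=O(\var)$. Let $f$ be a
smooth solution of $\var Df=\cQ(f)$, and put
\[
\varrho^2=\tn{(f-\bar f)(t_0)}_{s,k}^2+\int_{t_0}^T
\big(\var^{-1}\tn{\bar\Phi}_{s,-}^2+\tn{\bar\Psi}_{s,-}^2\big)\,dt .
\]
There are $\delta_0,C>0$, depending only on $s$, $T$ and the assumed bounds,
such that if $\var$, $\sup\gamma$ and $\Gamma\varrho$ are at most
$\delta_0$, then $\tn{f-\bar f}_{s,k}\le C\varrho$ as long as $f$ exists in
$[t_0,T]$.
\end{proposition}

\begin{proof}
Let $e=f-\bar f$. By continuity we may assume
$\Gamma\tn e_{s,k}\le\delta_0^{1/2}$. Write $f=M_a+g$ with $m(g)=0$, and put
$b=a-\bar a$ and $y=g-\bar g$. Then $\tn e_{s,k}$ is equivalent to
$\tn b_s+\tn y_{s,k}$. The conservation laws read
\[
A_a\pa_ta=-\mathrm{div}_x\,m(vf),\qquad
A_a\pa_tb=-(A_a-A_{\bar a})\pa_t\bar a-\mathrm{div}_x\,m(ve)-m(\bar\Psi).
\]
They give
\begin{equation}\label{dtb}
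\tn a_s+\tn{\pa_ta}_{s-1}\le C,\qquad
\tn{\pa_tb}_{s-1}\le C\big(\tn e_{s,k}+\tn{\bar\Psi}_{s,-}\big).
\end{equation}
In particular $a$ satisfies the assumptions of Proposition~\ref{prop:lin},
with $\Lambda\le C$.

For $|\alpha|\le s$ we use the unknown
\[
z_\alpha=M_a\,\phi\cdot\pa_x^\alpha b+\pa_x^\alpha y,\qquad
P_a^\perp z_\alpha=\pa_x^\alpha y .
\]
Since $\cQ(f)=2\cB(M_a,g)+\cB(g,g)$ and
$D(M_a-M_{\bar a})=M_a\phi\cdot Db+(M_a-M_{\bar a})\phi\cdot D\bar a$, we
have $\var Dz_\alpha=\cL_az_\alpha+\Phi_\alpha+\var\Psi_\alpha$, where
\begin{align*}
\Phi_\alpha&=2[\pa_x^\alpha,\cB(M_a,\cdot)]\,y
+\pa_x^\alpha\big(2\cB(\bar g,M_a-M_{\bar a})+2\cB(\bar g,y)+\cB(y,y)
-\bar\Phi\big),\\
\Psi_\alpha&=(DM_a)\,\phi\cdot\pa_x^\alpha b-[\pa_x^\alpha,M_a\phi]\cdot Db
-\pa_x^\alpha\big((M_a-M_{\bar a})\,\phi\cdot D\bar a+\bar\Psi\big).
\end{align*}
As $\cB$ is conservative, $m(\Phi_\alpha)=0$. The product rule,
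\eqref{Gam}, \eqref{lin} and \eqref{dtb} give
\begin{align*}
\tn{\Phi_\alpha}_{0,-}&\le C\big({\bf1}_{\alpha\ne0}\tn y_{s-1,+}
+\gamma\tn e_{s,k}+\delta_0^{1/2}\tn y_{s,+}+\tn{\bar\Phi}_{s,-}\big),\\
\tn{\Psi_\alpha}_{0,-}&\le C\big(\tn e_{s,k}+\tn{\bar\Psi}_{s,-}\big).
\end{align*}
Moreover $\tn{\pa_x^\alpha y}_{0,+}^2\le C\cD(z_\alpha)+C\var^2\cE(z_\alpha)$.

Let $X=\sum_{|\alpha|\le s}\cE(z_\alpha)+K\cE(z_0)$, which is equivalent to
$\tn e_{s,k}^2$, and sum the inequalities \eqref{energy}. The term
$\tn y_{s-1,+}$ is interpolated between $\tn y_{s,+}$ and $\tn y_{0,+}$, and
it is absorbed when $K$ is large. When $\delta_0$ is small, all other terms
containing $\cD(z_\alpha)$ on the right are absorbed too. There remains
\[
X'\le C\big(1+\gamma^2/\var\big)X
+C\big(\var^{-1}\tn{\bar\Phi}_{s,-}^2+\tn{\bar\Psi}_{s,-}^2\big).
\]
Thus $X\le C\varrho^2$, which closes the continuity argument.
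\end{proof}

\subsection{Convergence on a bounded time interval}
We first show that regular families relax to local equilibrium.

\begin{lemma}\label{lem:relax}
For a regular family there is $c>0$ such that $G=f^\var-M[f^\var]$ is
$O(\gamma)$ in $\cS$, where $\gamma=\var+e^{-ct/\var}$.
\end{lemma}

\begin{proof}
Write $f=f^\var$, $M=M_a=M[f]$ and $\tau=t/\var$. By regularity and the
conservation laws, $a$ stays in a compact set, and $a$ and $\pa_ta$ are
bounded in every $C^j(\TT^3)$. Hence
\begin{equation}\label{eqG}
\pa_\tau G=2Q(M,G)+Q(G,G)+O(\var)\quad\text{in }\cS .
\end{equation}
The claim is trivial when $\tau$ is bounded or $\var$ is bounded below.

Fix $x$ and $\tau\ge\tau_0$, and let $F$ be the homogeneous solution which
equals $f(\cdot,x,\cdot)$ at time $\tau-\tau_0$. Then
$\pa_\tau(f-F)=Q(f+F,f-F)+O(\var)$. By \eqref{gard},
$|f-F|_k\le C(\tau_0)\var$ at time $\tau$. By (F4), $|G|_k$ is therefore as
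small as we wish for $\tau\ge\tau_0$, if $\tau_0$ is large and then $\var$
is small. Now \eqref{micro} and \eqref{bil} give
\[
\pa_\tau|G|_a\le-c_1|G|_a+C\var,\qquad c_1=\tfrac14\lambda\inf\bar\nu .
\]
Taking $c<\min(c_1,\inf\nu_M)$, we get $|G|_0=O(\gamma)$.

By interpolation $G=O(\gamma^{1/2})$ in $\cS$, so \eqref{eqG} becomes
$\pa_\tau G=2Q(M,G)+O(\gamma)$. For the measure $dv$, inequality
\eqref{micro} holds with every large exponent in place of $k$, and with the
same $\lambda$. The functions $\pa_x^\alpha G$ have zero moments. Induction on
$|\alpha|$ thus gives $|\pa_x^\alpha G|_j=O(\gamma)$ for all $\alpha$ and $j$.
Finally,
\[
\pa_\tau G+\nu_MG=2Q^+(M,G)-\nu_GM+O(\gamma),
\]
and by (F2) the right side has one more $v$-derivative of size $O(\gamma)$
than $G$ has. Induction on the number of $v$-derivatives concludes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}, $(i)$--$(iii)$]
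We write $f=f^\var=M_{\bar a}+G$ as in Lemma~\ref{lem:relax}, and
$f_S=f_S^\var$.

\Step1 The difference $f_S-f$ satisfies the equation of
Lemma~\ref{lem:kin} with $F=f$. The source is $\cB(f,f)-Q(f,f)$, minus
$\cB(M_S[f_S],M_S[f_S])$ for the corrected scheme. By (H2), the map
$a\mapsto\cB(M_a,M_a)$ is negligible with all its derivatives. So the source
is negligible while $\|f_S-f\|_{4,k}$ is small. Hence, for any fixed
$\tau_0$, the solution $f_S$ exists up to $t_0=\min(\tau_0\var,T)$, and
$\|f_S-f\|_{4,k}$ is negligible there.

This proves $(i)$--$(iii)$ for $t\le t_0$, and on $[0,T]$ when $\var$ is
bounded below. We may now assume that $\var$ is small, and choose $\tau_0$
so that $\gamma$ is small on $[t_0,T]$. Note that $\int_0^T\gamma\,dt=O(\var)$.

\Step2 To prove $(i)$, let $\bar g=P_{\bar a}^\perp G$ and
$\bar f=M_{\bar a}+\bar g$ on the grid. By \eqref{eqG}, both $G$ and
$\var\pa_tG$ are $O(\gamma)$ in $\cS$, and their continuous moments vanish.
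So $P_{\bar a}G$ and $\var D(P_{\bar a}G)$ are $\gamma\,\negl$. By (H2), the
same is true of the residual
\[
\var D\bar f-\cQ(\bar f)=Q(2M_{\bar a}+G,G)-\cB(2M_{\bar a}+\bar g,\bar g)
-\var D(P_{\bar a}G).
\]
Its moments are $\var\big(\pa_tm(M_{\bar a})+\mathrm{div}_x\,m(v\bar f)\big)$,
and they are $\var\,\negl$ by the conservation laws for $f$. These bounds
also hold for all $x$-derivatives. Let $\bar\Phi$ and $\var\bar\Psi$ be the
images of the residual under $P_{\bar a}^\perp$ and $P_{\bar a}$.
Proposition~\ref{prop:nl} applies with $s=3$ and a negligible $\varrho$. This
proves $(i)$.

\Step3 Keep the notation of the proof of Proposition~\ref{prop:nl}. By
Step~2 and \eqref{dtb}, the quantities $e$, $\nabla_xe$ and $\pa_tb$ are
negligible uniformly in $x$. The equation for $e$ thus gives, at each $x$,
\[
\var\,\pa_ty=\cL_ay+\cB(y,y)+\gamma\,\negl .
\]
By \eqref{micro} and \eqref{Gam},
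$\var\pa_t|y|_a\le-c_1|y|_a+\gamma\,\negl$. As $y(t_0)$ is negligible and
$c<c_1$, we get $|y|_a\le\gamma\,\negl$. The difference in $(ii)$ equals
$y-P_{\bar a}G$, so $(ii)$ follows.

\Step4 For the plain scheme, $e=f_S-f$ solves
$\var De=\cL_{\bar a}e+\var\Psi$, with
\[
\var\Psi=2\cB(M_{\bar a},P_{\bar a}e)+2\cB(G,e)+\cB(e,e)+(\cB-Q)(f,f).
\]
The function $\var\pa_{x_i}e$ solves the same equation with $\Psi$ replaced
by $\var\pa_{x_i}\Psi+(\pa_{x_i}\cL_{\bar a})e$. Let $X$ and $Y$ be the sums
of $\cE$ and of $\cD$ over these four functions. When $\var\ge S^{-q}$,
negligible quantities remain so after division by $\var$. This applies to
$\delta_S$, to $\cB(M_{\bar a},M_{\bar a}\phi)$ and to $(\cB-Q)(f,f)$. Also
$\|e\|_{2,k}^2\le S^CX$. Using \eqref{energy} with $\Phi=0$, we find
\[
X'+\frac c\var\,Y\le C\Big(1+\frac\gamma\var+S^CX^{1/2}\Big)(X+Y)+\negl .
\]
While $S^CX^{1/2}\le1$, the term $Y$ is absorbed, since $\var$ and $\gamma$
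are small. As $\int\gamma/\var$ is bounded, $X$ stays negligible by
Gronwall's lemma. The Sobolev embedding gives $(iii)$.
\end{proof}

\section{Asymptotic regimes: small Knudsen number and large time}
\label{sec5}

\subsection{Regularity of the exact solutions}
We show that the assumption of Theorem~\ref{th:gen} holds for general data.
The Euler limit was established by Caflisch \cite{Caf} for prepared data,
and with an initial layer by Lachowicz \cite{Lac}. We need uniform bounds in
$\cS$, so we derive the following auxiliary statement from
Section~\ref{sec4}.

\begin{proposition}\label{prop:reg}
Let $0\le f_0\in\cS$ have positive density, and let $f^\var$ solve
\eqref{BE} with datum $f_0$.
\begin{itemize}
\item[$(i)$] Assume that the Euler system $\int\phi\,DM_{\bar a}\,dv=0$ has
  a smooth solution $\bar a$ on $[0,T]$ with $M_{\bar a(0)}=M[f_0]$. Then,
  for some $\var_*>0$, the family $(f^\var)_{\var\le\var_*}$ exists and is
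  regular on $[0,T]$.
\item[$(ii)$] For some $T_0>0$, the whole family $(f^\var)_{\var\le1}$
  exists and is regular on $[0,T_0]$.
\end{itemize}
\end{proposition}

We begin with the Cauchy theory in the variable $\tau=t/\var$:
\begin{equation}\label{tauBE}
\pa_\tau f+\var\,v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0,\qquad 0\le\var\le1 .
\end{equation}
Call a solution \emph{$c$-admissible} if it is locally bounded in time with
values in $\cS$, if $f(\tau,x,\cdot)\in\cA_c$, and if $\|f\|_{3,3}\le1/c$.

\begin{lemma}\label{lem:cauchy}
There are $c,\tau_*>0$, independent of $\var$, such that \eqref{tauBE} has a
$c$-admissible solution on $[0,\tau_*]$. For any $c>0$, a $c$-admissible
solution on a bounded interval $[0,\tau_1)$ is unique and non-negative, is
bounded in $\cS$ in terms of $f_0,c,\tau_1$, and extends beyond $\tau_1$. If
$\|f\|_{s,3}\le K_s$ for all $s$, the bounds depend only on $f_0$, $c$ and
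the $K_s$.
\end{lemma}

\begin{proof}
Let $f$ take values in $\cA_c$. By \eqref{mom}, all norms $\|f\|_{0,j}$ are
bounded in terms of $f_0$ and $c$. For $s\ge3$ and $j\ge k_0$,
Lemma~\ref{lem:gard} and the product rule give
\begin{equation}\label{E1}
\frac d{d\tau}\|f\|_{s,j}^2+c'\|f\|_{s,j+1/2}^2\le
C\big(1+\|f\|_{s-1,j+1/2}^2\big)\big(1+\|f\|_{s,3}^2\big).
\end{equation}
Interpolating the norm of order $s-1$ between the orders $0$ and $s$, we get
\begin{equation}\label{E2}
\frac d{d\tau}\|f\|_{s,j}^2+\frac{c'}2\|f\|_{s,j}^2\le
C\big(1+\|f\|_{s,3}^2\big)^s .
\end{equation}
Thus a bound on $\|f\|_{s,3}$ bounds all $\|f\|_{s,j}$, independently of
$\tau_1$. This makes \eqref{E1} linear at order $s+1$, and bounds
$\|f\|_{s+1,3}$ in terms of $\tau_1$.

For the $v$-derivatives we write
$(\pa_\tau+\var v\cdot\nabla_x+\nu_f)f=Q^+(f,f)$. Suppose that $l$
derivatives of $f$ in $v$ are bounded, with all weights and all
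$x$-derivatives. By (F2) the same holds for $l+1$ derivatives of $Q^+(f,f)$,
and the corresponding derivatives of $\nu_f$ are $O(\br v)$. We differentiate
this linear equation $l+1$ times in $v$, and argue by induction on the number
of $x$-derivatives. Since $\nu_f\ge c$, the resulting bounds involve no
further dependence on $\tau_1$.

For existence, multiply $f_0$ and $Q$ by ${\bf1}_{|v|\le R_0}$. The truncated
problem is semilinear in $H^s_xL^2_v$, and it obeys \eqref{E1} and
\eqref{E2}. These bound $\|f\|_{3,k_0}$, hence $\|\pa_\tau f\|_{2,3}$, for a
short time. So the truncated solutions stay in some $\cA_c$ for a time
$\tau_*$ independent of $R_0$ and $\var$. By \eqref{gard} and the convexity of
$\cA_c$, they form a Cauchy family in $L^2_xL^2_{k_0}$ as $R_0\to\infty$. The
limit lies in $\cS$ by the previous paragraph.

Uniqueness also follows from \eqref{gard}. The negative part satisfies
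\[
(\pa_\tau+\var v\cdot\nabla_x)f^-\le2Q^+(|f|,f^-)-\nu_ff^- .
\]
The proof of \eqref{gard} applies to the right side, so $f^-=0$ by Gronwall's
lemma. Finally, the construction can be restarted from $f(\tau_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $F$ solve \eqref{tauBE} with $\var=0$. By (F4), $F(\tau,x,\cdot)$ stays in
a bounded subset of $\cS(\R^3)$. By \eqref{gard} and induction, its
$x$-derivatives are bounded in every $L^2_j$ on bounded time intervals. So
$F$ is global. Let $M=M[f_0]$ and $G=F-M$. For $\alpha\ne0$, $\pa_x^\alpha G$
has zero moments and satisfies
\[
\pa_\tau\pa_x^\alpha G=2Q(M+G,\pa_x^\alpha G)+\Phi_\alpha ,
\]
where $\Phi_\alpha$ is a sum of terms, linear or quadratic in the lower
derivatives of $G$. By (F4), $G\to0$ in every $L^2_j$, uniformly in $x$. By
\eqref{micro} with large exponents and induction, so does $\pa_x^\alpha G$.

Fix $s\ge3$ and a small $\delta$, and choose $\tau_0$ with
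$\|G(\tau_0)\|_{s+1,k}\le\delta$. Lemma~\ref{lem:kin}, applied with $(dv,Q)$,
gives $\|f^\var(t)-F(t/\var)\|_{s+1,k}\le C(\tau_0)\var$ for
$t\le t_0=\tau_0\var$ and $\var$ small. On $[t_0,T]$ we apply
Proposition~\ref{prop:nl} with
\[
\bar f=M_{\bar a},\qquad\bar\Phi=\var DM_{\bar a},\qquad\bar\Psi=0 .
\]
The Euler system says that $m(\bar\Phi)=0$, and $\varrho\le C\delta$ for
small $\var$. Thus $f^\var$ stays close to $F$, and then to $M_{\bar a}$, so it
remains $c$-admissible for some $c$. By Lemma~\ref{lem:cauchy} there is
$\var_s>0$ such that, for $\var\le\var_s$, the solution exists on $[0,T]$ and
$\|f^\var\|_{s,3}$ is uniformly bounded.

Put $\var_*=\var_3$. For $\var_s\le\var\le\var_*$, the norm
$\|f^\var\|_{s,3}$ is bounded by Lemma~\ref{lem:cauchy}, because
$T/\var\le T/\var_s$. Each of these norms is therefore bounded uniformly for
$\var\le\var_*$. The last statement of the lemma gives $(i)$.

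The Euler system has a local smooth solution \cite{Maj}. So $(ii)$ holds with
$T_0=\min(T,\tau_*\var_*)$.
\end{proof}

\subsection{Stability for all times}

\begin{proof}[Proof of Theorem~\ref{th:gen}, $(iv)$]
Here constants may depend on $\var$. The Maxwellian
$M_a=M_S[\int f_S(0)\,dx]$ differs negligibly from $M_\infty$. Put
$e=f_S-M_a$. By conservation, $\int m(e)\,dx=0$. The derivative of $\cQ$ at
$M_a$ is $\cL_a$. So, for small $e$,
\[
\var De=\cL_ae+\var\Psi,\qquad \|\Psi\|_{3,-}\le S^C\|e\|_{3,k}^2 .
\]
We apply \eqref{energy}, with $\Lambda=\delta_S=0$, to $\pa_x^\alpha e$ for
$|\alpha|\le2$. The sum $X$ of the energies is equivalent to $\|e\|_{3,k}^2$.
By the Poincar\'e inequality,
\[
X'+c\,\|e\|_{3,+}^2\le S^CX^{1/2}\,\|e\|_{3,+}^2 .
\]
Hence there is $q_0$ such that $X$ decays exponentially, at a rate independent
of $S$, as soon as $X\le S^{-q_0}$.

Let $t_1=K\log S$. On $[0,t_1]$, the factor $\exp(Ct/\var)$ in
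Lemma~\ref{lem:kin} is a power of $S$. So $\|f_S-f\|_{3,k}$ is negligible
there, as in Step~1 above. By (F5), $X(t_1)\le CS^{-cK}$. For $K$ large, $f_S$
is therefore global and converges to $M_a$. For $t\ge t_1$, both $f$ and $f_S$
stay within $CS^{-cK/2}$ of $M_\infty$. Since $K$ is arbitrary, the error is
negligible uniformly in time.
\end{proof}

\section{Application: uniform convergence of spectral methods}\label{sec6}

We now consider the classical or the fast method of
Section~\ref{sec:schemes}. Let $p=6k+49$, where $k$ is the absolute constant
of Theorem~\ref{th:gen}, and assume that
\begin{equation}\label{res}
N\ge S^p,\qquad n\ge S^p .
\end{equation}

\begin{theorem}\label{th:spec}
Let $0\le f_0\in\cS$ have positive density. There is $T>0$ such that the
solution $f^\var$ of \eqref{BE} exists on $[0,T]$ for all $\var\in(0,1]$, and
the following holds under \eqref{res}.
\begin{itemize}
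\item[$(i)$] There is $S_0$ such that, for $S\ge S_0$ and all $\var\in(0,1]$,
  the corrected method \eqref{corrN} with datum $f_0|_V$ has a unique smooth
  solution $f_N^\var$ on $[0,T]$. For every $q$ and all $\var,t,x$,
  \begin{gather*}
  |f_N^\var-f^\var|_0\le C_q\,S^{-q},\\
  \big|(f_N^\var-M_S[f_N^\var])-(f^\var-M[f^\var])\big|_0
  \le C_q\,S^{-q}\big(\var+e^{-ct/\var}\big).
  \end{gather*}
\item[$(ii)$] For every $q$ there is $S_q$ such that the plain method
  \eqref{plainN} has a solution on $[0,T]$ which satisfies the first of these
  bounds, for $S\ge S_q$ and $S^{-q}\le\var\le1$.
\item[$(iii)$] The same conclusions hold for any regular family on any
  bounded interval. In particular they hold for $\var\le\var_*(f_0,T)$ on any
  interval $[0,T]$ where the Euler solution is smooth, with positive density
  and temperature.
\item[$(iv)$] If $\var$ is fixed and $f^\var$ is regular on $[0,\infty)$, the
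  error of the corrected method is $\negl$ uniformly in $t\ge0$. For $S$ large,
  its solution converges exponentially fast to the discrete Maxwellian with
  the same total mass, momentum and energy.
\end{itemize}
\end{theorem}

\Remarks

1. With $S=N^{1/p}$ and $n=N$, the error is $O(N^{-q})$ for every $q$. This is
also true in the maximum norm, since $\max_V|g|\le h^{-3/2}|g|_0$.

2. Few angles are needed. For any $\kappa\in(0,1]$ one may take
$n=\lceil N^\kappa\rceil$ and $S=N^{\kappa/p}$. The error is still $O(N^{-q})$
for every $q$, and one evaluation of $Q_N$ costs $O(N^{3+2\kappa}\log N)$
operations.

3. Some lower bound on $\var$ is to be expected in $(ii)$, because the
conservation error is divided by $\var$. We do not prove that it is necessary.
\medskip

It remains to check the hypotheses of Theorem~\ref{th:gen}. In (H3), the term
$\nu_Fg$ is a multiplication on the grid, and the other terms damp high
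frequencies.

\begin{lemma}\label{lem:H}
Under \eqref{res}, the operators $Q_N$ and $\Pi Q_N$ satisfy
{\rm(H1)--(H3)}.
\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for the norm of $L^2([-L,L]^3)$, so that
$\|Ig\|=\|Jg\|=|g|_0$. If $\psi$ is a trigonometric polynomial of degree at
most $2N$ in each variable, at most $8$ of its modes coincide on the grid.
Hence
\begin{equation}\label{sample}
\big|\psi|_V\big|_0\le\sqrt8\,\|\psi\| .
\end{equation}

\Step1 Fix $\omega$. For $v\in[-L,L]^3$, the integral over $\mathcal C_R$ in
$Q^{R,+}(f,g)$ involves only points of a ball $\Omega$ of radius $CS$. It is at
most
\[
R\int_{(v+\R\omega)\cap\Omega}|f|\ \int_{(v+\omega^\perp)\cap\Omega}|g| .
\]
The two factors depend on complementary components of $v$. By Fubini's theorem
and the Cauchy--Schwarz inequality, $\|Q^{R,+}(f,g)\|\le CS^{5/2}\|f\|\|g\|$.
Also $|\nu_g^R|\le CS^{5/2}\|g\|$. With \eqref{sample}, this proves (H1).

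\Step2 Multiplication by a smooth cut-off at radius $\sqrt S$ changes a Schwartz
function by $\negl$ in $\cS$. By (H1) and \eqref{bil}, we may thus assume in
(H2) and (H3) that $F$ and $G$ are supported in $\{|v|\le\sqrt S\}$. Their
Fourier coefficients then have bounded $\ell^1$ norm, as do those of $IF$ and
$IG$. Moreover $\|IF-F\|_{L^\infty}\le C_jh^j$ for all $j$.

Let $\psi$ be supported in $\{|v|\le S+h\}$. When $\varpi=d\omega$, the periodic
gain and loss terms of the pair $(F,\psi)$ agree with the exact ones on this
ball. Indeed all relative velocities are less than $R$. No periodic image is
reached either: in $Q^{R,+}$ and $F\nu^R_\psi$ the arguments have modulus at
most $3S+h<2L-S-h$, and in $\nu_F^R$ at most $(1+2\sqrt2)S+h<2L-\sqrt S$.

The integral over $\mathcal C_R$ is a function of $\omega$ whose $C^j$ norm is
at most $C_jS^{4+j}\|f\|_{C^j}\|g\|_{C^j}$. By \eqref{quad} and \eqref{res},
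(H2) follows. In the same way, $\nu^R_{IF}$ differs on $V$ from $J^*\nu_F$ by at
most $CS^5(h+1/n)$. This settles the term $\nu_Fg$ in (H3).

\Step3 The remaining part of $2Q_N(F,g)$ is $(K_{IF}Ig)|_V$, where
\[
K_F\psi=Q^{R,+}(F,\psi)+Q^{R,+}(\psi,F)-F\,\nu^R_\psi .
\]
Let $K_F^0$ be this operator for $\varpi=d\omega$. On exponentials of
frequencies $\zeta$ and $\zeta'$, the operator $Q^{R,+}$ acts through the kernel
modes
\[
\beta(\zeta,\zeta')=\int\!\!\int_{\mathcal C_R}|r|\,
e^{i(r\,\zeta\cdot\omega+\zeta'\cdot w)}\,dw\,dr\,d\varpi(\omega),
\]
and $\nu^R$ has the symbol $\beta(\zeta,\zeta)$. Since
$|r|{\bf1}_{\mathcal C_R}$ has bounded variation, the inner integral is at most
$CS^4(1+|\zeta\cdot\omega|+|\zeta'\times\omega|)^{-1}$.

Put $d=(h+1/n)^{1/6}$. By \eqref{quad} with $j=1$, a band
$\{|\omega\cdot\omega_0|\le d\}$ has $\varpi$-measure at most
$C(d+1/(nd))\le Cd$. Choosing the unit vector $\omega_0$ parallel to $\zeta$, or
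orthogonal to $\zeta'$, we find that $|\beta(\zeta,\zeta')|\le CS^4d$ whenever
$\max(|\zeta|,|\zeta'|)\ge d^{-2}$. Consequently
\begin{equation}\label{high}
\|K_{IF}\psi\|+\|K_F^0\psi\|\le CS^4\big(d\,\|\psi\|+\|\psi_<\|\big),
\end{equation}
where $\psi_<$ is the part of $\psi$ with frequencies $|\zeta|\le d^{-2}$.

Let $|g|_0=1$ and $\psi=(Jg)_<$. This polynomial has degree at most $N$, and
$\|\psi\|_{C^1}\le Cd^{-5}$. The Fourier coefficients of $Jg$ of degree at most
$N$ are those of $Ig$ multiplied by $\prod_i\sin(h\zeta_i/2)/(h\zeta_i/2)$. So
$\|(Ig-\psi)_<\|\le Chd^{-2}\le Cd$. We now make four replacements:
\[
(K_{IF}Ig)|_V\ \to\ (K_{IF}\psi)|_V\ \to\ (K_F^0\psi)|_V\ \to\
J^*K_F^0\psi\ \to\ J^*K_F^0Jg .
\]
By \eqref{high} and \eqref{sample}, the first and the last cost $CS^4d$ in the
norm $|\cdot|_0$. The other two cost $CS^5(h+1/n)d^{-5}=CS^5d$ in the maximum
norm, by Step~2 and the $C^1$ bound on $\psi$. Therefore
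\begin{equation}\label{H3N}
|Q_N(F,g)-J^*Q(F,Jg)|_0\le CS^7d\,|g|_0\le CS^{-k-1}|g|_0 ,
\end{equation}
which implies (H3) for $Q_N$.

\Step4 The projection $\Pi$ is a contraction for $|\cdot|_0$, so $\Pi Q_N$
satisfies (H1). The Gram matrix of $\tilde\phi(v)=\phi(v/S)$ in $L^2(\mu)$ is
comparable to $S^3\,\mathrm{Id}$. Hence
\[
|(\mathrm{Id}-\Pi)f|_0\le CS^{-3/2}\Big|\int f\,\tilde\phi\,d\mu\Big| .
\]
The discrete moments of $Q(F,G)$ are negligible, so (H2) holds.

For (H3), by \eqref{H3N} it is enough to bound $(\mathrm{Id}-\Pi)J^*U$, where
$U=Q(F,Jg)$. We have $|U|_-\le C|g|_+$ and
$\int J^*U\,\tilde\phi\,d\mu=\int U\,(J\tilde\phi-\tilde\phi)\,dv$. By
conservation of energy, $U$ is supported in $\{|v|\le S+1\}$. On the grid cubes,
$|J\tilde\phi-\tilde\phi|\le Ch$. The rest of the support lies in the shell
$S-h\le|v|\le S+1$, of volume $O(S^2)$. The last integral is thus at most
$C(h+S^{3/2-k})|U|_-$, and
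\[
|(\mathrm{Id}-\Pi)J^*U|_-\le CS^{k-2}\big(h+S^{3/2-k}\big)|g|_+
\le CS^{-1/2}|g|_+ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:spec}}
The plain method is \eqref{plain} with $\cB=Q_N$, and the corrected method is
\eqref{corr} with $\cB=\Pi Q_N$. Both operators satisfy (H1)--(H3) by
Lemma~\ref{lem:H}. Proposition~\ref{prop:reg} provides the regular families, and
all the statements follow from Theorem~\ref{th:gen}. \qed

\end{document}
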